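\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand\F{\mathbb{F}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Lin{\mathrm{Lin}}
\newcommand\Rk{\mathrm{Rk}}
\newcommand\cLin{\overline{\mathrm{Lin}}}
\newcommand\cRk{\overline{\mathrm{Rk}}}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\img{im}

\begin{document}

\title[Embeddability in the rank metric]
{On isometric and almost isometric embeddability in the rank metric}
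\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rank distance between two matrices is the rank of their difference. We consider two
ways of placing a finite metric space among matrices with this distance: isometrically up
to scale, or with distortion arbitrarily close to one. We show that no algorithm recognizes
either property. This holds over every field, and already for spaces with a bounded number
of points. Along the way we find a fixed ground set on which membership is undecidable both
for the cone of linear polymatroids and for its closure. The proofs are reductions from word
problems. To keep the number of points bounded we store the input word in the digits of a
dimension, from which one fixed system of matrix equations recovers it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
The \emph{rank metric} on the $N\times N$ matrices over a field $\F$ is given by
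$\rk(A-B)$. It is the distance used in rank-metric coding~\cite{Del78} and in the definition
of linear sofic groups~\cite{AP17}. On diagonal matrices it is the Hamming distance, whose
finite subspaces are understood: up to scale, those on $n$ points are the rational metrics in
an explicit polyhedral cone, the cut cone~\cite{DL97}. We show that nothing of this kind is
possible for general matrices.

\subsubsection{Isometric embeddings}
Fix a field $\F$ and a positive integer $n$.

\begin{prob}
The \emph{isometric rank embedding problem} on $n$ points is the following.
\begin{description}
\item[Instance] A metric space $(\mathcal X,d)$ with integer distances and $|\mathcal X|\le n$.
\item[Question] Are there square matrices $\{A_x\}_{x\in\mathcal X}$ of a common size over $\F$
and a scalar $\lambda>0$ with $\rk(A_x-A_y)=\lambda\, d(x,y)$ for all $x,y\in\mathcal X$?
\end{description}
\end{prob}

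\begin{theorem}\label{thm:exact}
There is an integer $n$ such that the isometric rank embedding problem on $n$ points is
undecidable over every field.
\end{theorem}

In particular, no computable function of the diameter bounds the size of the matrices
needed for an embeddable space with at most $n$ points (Corollary~\ref{cor:size}).

\subsubsection{Almost isometric embeddings}
In metric geometry it is more common to ask for the infimal distortion of an embedding.

\begin{prob}
The \emph{almost isometric rank embedding problem} on $n$ points is the following.
\begin{description}
\item[Instance] A metric space $(\mathcal X,d)$ with integer distances and $|\mathcal X|\le n$.
\item[Question] Can one find, for each $\varepsilon>0$, square matrices
$\{A_x\}_{x\in\mathcal X}$ of a common size over $\F$ and a scalar $\lambda>0$ with
\[
\lambda\, d(x,y)\le \rk(A_x-A_y)\le(1+\varepsilon)\lambda\, d(x,y)
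\qquad\text{for all }x,y\in\mathcal X\,?
\]
\end{description}
\end{prob}

\begin{theorem}\label{thm:almost}
There is an integer $n$ such that the almost isometric rank embedding problem on $n$ points
is undecidable over every field.
\end{theorem}

Both theorems are proved in Section~\ref{sec:undecidable}. The integer $n$ is large and we
do not estimate it. Theorem~\ref{thm:almost} concerns the exact question whether the infimal
distortion equals one. We do not determine whether this distortion can be approximated by an
algorithm.

\subsection{The cone of linear polymatroids}
A family $\{U_a\}_{a\in E}$ of subspaces of a finite dimensional vector space over $\F$
determines the function $S\mapsto\dim\sum_{a\in S}U_a$ on $2^E$. Let $\Lin_E(\F)$ be the set
of positive multiples of such functions, and let $\cLin_E(\F)$ be its closure. The task of
describing these cones goes back to Ingleton~\cite{Ing71}. The closure is polyhedral for
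$|E|\le5$~\cite{HRSV00,DFZ09}, while new inequalities appear for every larger ground
set~\cite{Kin11}. The two theorems above are derived from the following one.

\begin{theorem}\label{thm:cone}
There is a finite set $E$ with the following property. For every field $\F$, it is undecidable
whether an integer polymatroid on $E$ lies in $\Lin_E(\F)$, and it is undecidable whether it
lies in $\cLin_E(\F)$.
\end{theorem}

\subsection{Related work}
For the Hamming distance, embeddability up to scale is NP-complete~\cite{AD91}, and for a
fixed number of points it amounts to checking finitely many linear inequalities. We are not
aware of earlier results on the decision problem for the rank metric.

The closest work is that of K\"uhne and Yashfe, who proved that multilinear~\cite{KY19} and
almost multilinear~\cite{KY22} representability of matroids are undecidable. Yashfe later
treated the almost entropic cone~\cite{Yas25}. In these results the ground set grows with the
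input. For matroids it has to, since a fixed ground set carries only finitely many of them.
We take two ideas from~\cite{KY22}. One is to attach a finite list of candidates to each word,
in place of a single instance. The other is to use finite quotients for the exact problem and
a solvable group for the approximate one. Von Staudt constructions with matrix coordinates,
which we use in Section~\ref{sec:staudt}, are developed in~\cite{KPY23}.

Several recent preprints study neighboring questions. The validity of unconditional linear
information inequalities is shown to be undecidable in~\cite{Bag26a,Bag26b}, and~\cite{Bag26a}
covers binary linear rank inequalities as well. The preprint~\cite{Univ26} studies linear
images of entropy and rank cones. It obtains undecidable feasibility problems in which the
cone and the linear map are fixed and only the right-hand side varies. In such a problem the
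vector in the cone is existentially quantified. A metric space prescribes all of its distances,
so we need Theorem~\ref{thm:cone}, where the whole vector is the input.

To force a real parameter to behave like an integer, we use the corners of a convex piecewise
linear curve. Hatami and Norine used a device of this type for homomorphism
densities~\cite{HN11}. Further credits are given where the ingredients appear.

\subsection{Methods and structure of the article}
We fix a finitely presented group $G_0$ and build from it a finite set $E$. For each word $w$
in the generators of $G_0$ we then compute a finite set $\mathcal P_w$ of integer polymatroids
on $E$ with two properties.
\begin{enumerate}[(A)]
\item If $\mathcal P_w$ meets $\cLin_E(\F)$, then $w\ne1$ in $G_0$. If it meets $\Lin_E(\F)$,
then $w$ survives in a finite quotient of $G_0$.
\item If $w$ survives in a solvable quotient of $G_0$, then $\mathcal P_w$ meets $\cLin_E(\F)$.
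If $w$ survives in a finite quotient, then $\mathcal P_w$ meets $\Lin_E(\F)$.
\end{enumerate}

There are two difficulties. First, $E$ does not depend on $w$, so the word can enter only
through numbers. We let three ranks force an operator to be a shift of length $k$, and let a
second operator multiply together the letters named by the digits of $k-1$.

Second, $\mathcal P_w$ must be finite, although the normalized ranks coming from a
representation of a finite group can have arbitrarily large denominators. We therefore replace
each quotient of $G_0$ by a torsion-free group whose group ring lies in a division ring. Over
that division ring all ranks are integers.

The sections are arranged as follows.
\begin{enumerate}
\item Section~\ref{sec:prelim} fixes notation and states the results we quote.
\item Section~\ref{sec:metric} turns polymatroids into metric spaces.
\item Section~\ref{sec:groups} constructs the torsion-free groups.
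\item Section~\ref{sec:digits} gives the equations that recover a word from a dimension.
\item Section~\ref{sec:staudt} translates matrix equations into conditions on polymatroids.
\item Section~\ref{sec:undecidable} proves (A), (B) and the main theorems.
\item Section~\ref{sec:ineq} draws consequences for inequalities between rank distances.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Polymatroids and rank distances}
A \emph{polymatroid} on a finite set $E$ is a monotone submodular function $r:2^E\to\R$ with
$r(\emptyset)=0$. We abbreviate $r(\{a,b,c\})$ to $r(abc)$.

For a finite set $\mathcal X$, let $\Rk_{\mathcal X}(\F)$ be the set of positive multiples of
the functions $(x,y)\mapsto\rk(A_x-A_y)$, where the $A_x$ are square matrices of a common size
over $\F$. Let $\cRk_{\mathcal X}(\F)$ be its closure. The two embedding problems ask whether
$d\in\Rk_{\mathcal X}(\F)$ and whether $d\in\cRk_{\mathcal X}(\F)$, respectively. For a
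pseudometric, neither answer changes when points at distance zero are identified. Taking direct
sums shows that $\cLin_E(\F)$ and $\cRk_{\mathcal X}(\F)$ are convex.

For subspaces $U,U'$ of a finite dimensional space put
\[
\Delta(U,U')=2\dim(U+U')-\dim U-\dim U'.
\]
This is the usual subspace metric. It satisfies $|\dim U-\dim U'|\le\Delta(U,U')$ and
$\Delta(U+U'',U'+U'')\le\Delta(U,U')$. We also use the Frobenius inequality
\begin{equation}\label{eq:frobenius}
\rk(AB)+\rk(BC)\le\rk B+\rk(ABC).
\end{equation}
We write $[A\ B]$ and $[A;B]$ for horizontal and vertical concatenation. Given matrices
$\{t_a\}_{a\in E}$ with the same number of rows, $t_S$ denotes the horizontal concatenation
of those with $a\in S$.

\subsection{Changing the field}

\begin{lemm}\label{lem:field}
\begin{enumerate}[(a)]
\item If $\F'$ is a finite extension of $\F$, then $\Lin_E(\F')=\Lin_E(\F)$ and
$\Rk_{\mathcal X}(\F')=\Rk_{\mathcal X}(\F)$.
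\item Let $\{t_a\}_{a\in E}$ be matrices over $\F[x_1^{\pm1},\dots,x_l^{\pm1}]$ with the same
number of rows. Then $S\mapsto\rk t_S$, computed over the fraction field, lies in $\Lin_E(\F)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Extending scalars preserves dimensions, and restricting scalars multiplies them by $[\F':\F]$.
This proves (a). For (b), choose a nonzero minor of maximal size in each $t_S$. Substitute for
the $x_i$ nonzero elements of the algebraic closure of $\F$ at which none of these minors
vanishes. All the ranks are preserved, and the entries now lie in a finite extension of $\F$.
\end{proof}

\subsection{Approximate solutions}
We work with sequences of finite dimensional vector spaces, subspaces and linear maps, together
with a sequence $c$ of positive real numbers. The sequence index is suppressed. For two sequences
of maps we write $A\approx B$ if $\rk(A-B)=o(c)$. This equivalence relation is compatible with
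sums and compositions.

\begin{defn}
Let $\Sigma$ be a finite system of polynomial equations with integer coefficients in
noncommuting variables. An \emph{approximate solution} of $\Sigma$ at scale $c$ is a sequence of
spaces $W$ with a sequence of endomorphisms for each variable, such that every equation holds
with $\approx$ in place of equality.
\end{defn}

Any identity that follows from $\Sigma$ by the ring axioms holds with $\approx$ in an
approximate solution. If $c$ is constant, then all but finitely many terms of an approximate
solution are exact solutions, because ranks are integers.

\subsection{Word problems}
We rely on two undecidability theorems and on residual finiteness of linear groups.

\begin{theorem}[Kharlampovich~\cite{Kha81}]\label{thm:kha}
Some finitely presented solvable group has an undecidable word problem.
\end{theorem}

\begin{theorem}[Slobodskoi~\cite{Slo81}]\label{thm:slo}
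There is a finitely presented group for which no algorithm decides whether a given word has
nontrivial image in some finite quotient.
\end{theorem}

\begin{theorem}[Mal'cev~\cite{Mal40}]\label{thm:mal}
Finitely generated groups of invertible matrices over a field are residually finite.
\end{theorem}

\subsection{Group rings}

\begin{theorem}[Kropholler, Linnell and Moody~\cite{KLM88}]\label{thm:klm}
If $\Gamma$ is torsion-free and virtually solvable, then for every field $\F$ the group ring
$\F[\Gamma]$ is an Ore domain. In particular it embeds in a division ring $D$.
\end{theorem}

The rank $\rk_D$ of a matrix is the dimension of the right $D$-span of its columns. The first
half of the next lemma is a form of the F{\o}lner rank studied by Elek~\cite{Ele03}.

\begin{lemm}\label{lem:folner}
Let $\Gamma$ and $D$ be as in Theorem~\ref{thm:klm}, and let $\{t_a\}_{a\in E}$ be matrices over
$\F[\Gamma]$ with the same number of rows. Then the integer polymatroid $r(S)=\rk_Dt_S$ lies in
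$\cLin_E(\F)$. If $\Gamma$ is finitely generated and virtually abelian, then $r\in\Lin_E(\F)$.
\end{lemm}

\begin{proof}
Let $\rho=r(S)$. Linear algebra over $D$ gives two facts.
\begin{enumerate}[(i)]
\item For some choice of $\rho$ coordinates, $t_S$ is injective on the vectors supported on them.
\item The projection onto some $\rho$ coordinates is injective on the column space of $t_S$.
\end{enumerate}
Let $\Omega\subseteq\Gamma$ be a finite set that contains $1$ and the supports of all entries of
the $t_a$. For a finite set $\Phi\subseteq\Gamma$, let $U_a$ be the image under $t_a$ of the
$\F$-space of vectors with entries supported in $\Phi$. By (i) and (ii),
\[
\rho\,|\Phi|\le\dim_\F\sum_{a\in S}U_a\le\rho\,|\Omega\Phi|.
\]
Since $\Gamma$ is amenable, $|\Omega\Phi|/|\Phi|$ can be made arbitrarily close to $1$. Hence
$r\in\cLin_E(\F)$.

Now let $A\cong\Z^l$ be a subgroup of finite index $q$ in $\Gamma$. Then $\F[\Gamma]$ is a free
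right $\F[A]$-module of rank $q$. Left multiplication by $t_a$ is $\F[A]$-linear, so it is given
by a matrix over $\F[A]$. By (i) and (ii), the image of $t_S$ contains a free $\F[A]$-module of
rank $q\rho$ and also embeds in one. Its rank over the fraction field is therefore $q\rho$, and
Lemma~\ref{lem:field}(b) applies.
\end{proof}

\section{Polymatroids as metric spaces}\label{sec:metric}

\begin{defn}
For a function $r:2^E\to\R$ with $r(\emptyset)=0$ put
\[
d_r(S,T)=2r(S\cup T)-r(S)-r(T)\qquad(S,T\subseteq E).
\]\end{defn}

Note that $d_r(\emptyset,S)=r(S)$. If $r$ is a polymatroid then $d_r$ is a pseudometric, since
$r(S\cup S')+r(T)\le r(S\cup T)+r(T\cup S')$.

\begin{theorem}\label{thm:dictionary}
We have $r\in\Lin_E(\F)$ if and only if $d_r\in\Rk_{2^E}(\F)$. Likewise $r\in\cLin_E(\F)$ if and
only if $d_r\in\cRk_{2^E}(\F)$.
\end{theorem}

The two directions are Propositions~\ref{prop:project} and~\ref{prop:round} below.

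\subsection{From subspaces to matrices}

\begin{prop}\label{prop:project}
If $r\in\Lin_E(\F)$ then $d_r\in\Rk_{2^E}(\F)$.
\end{prop}

\begin{proof}
We may assume that $r(S)=\dim U_S$, where $U_S=\sum_{a\in S}U_a$, and that the ambient space is
$U_E$. Nondegeneracy of a bilinear form on a given subspace is the nonvanishing of a nonzero
polynomial in the coefficients of the form. By Lemma~\ref{lem:field}(a) we may pass to a finite
extension of $\F$, over which some form $\beta$ is nondegenerate on every $U_S$.

Put $U_S^\perp=\{v:\beta(U_S,v)=0\}$, and let $A_S$ be the projection onto $U_S$ along
$U_S^\perp$. If $A_Sv=A_Tv=u$, then $u\in U_S\cap U_T$ and $v-u\in U_{S\cup T}^\perp$. Conversely
$A_S$ and $A_T$ agree on both of these subspaces. Thus
\[
\ker(A_S-A_T)=(U_S\cap U_T)\oplus U_{S\cup T}^\perp,
\]
and $\rk(A_S-A_T)=r(S\cup T)-\dim(U_S\cap U_T)=d_r(S,T)$.
\end{proof}

\subsection{From matrices to subspaces}
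The equality $\rk A+\rk(C-A)=\rk C$ defines Hartwig's partial order on matrices~\cite{Har80}. The
next lemma is an approximate version, for this order, of one half of the formula of Tian and
Styan for the rank of a difference of idempotents~\cite{TS01}.

\begin{lemm}\label{lem:three}
Let $A,B,C$ be square matrices of the same size, and suppose that $\rk A+\rk(C-A)$ and
$\rk B+\rk(C-B)$ are both at most $\rk C+\eta$. Then:
\begin{enumerate}[(a)]
\item The matrices $[A\ C]$, $[B\ C]$, $[A;C]$ and $[B;C]$ have rank at most $\rk C+\eta$.
\item $\rk(A-B)\le\rk[A\ B]+\rk[A;B]-\rk A-\rk B+6\eta$.
\end{enumerate}
\end{lemm}

\begin{proof}
The space $\img A+\img C=\img A+\img(C-A)$ has dimension at least $\rk C$. The hypothesis
therefore gives both $\rk[A\ C]\le\rk C+\eta$ and
\begin{equation}\label{eq:meet}
\dim\bigl(\img A\cap\img(C-A)\bigr)\le\eta.
\end{equation}
The rest of (a) follows by transposing and by exchanging $A$ with $B$.

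Choose $N$ with $CNC=C$. Since $1-CN$ vanishes on $\img C$, part (a) gives $\rk(A-CNA)\le\eta$.
For $v\in\ker(A-CNA)$ the vector $(C-A)NAv=Av-ANAv$ lies in the intersection~\eqref{eq:meet}.
Hence $\rk((C-A)NA)\le2\eta$. As $\img A$ has codimension $\rk[A\ B]-\rk A$ in $\img A+\img B$,
we obtain
\[
\rk\bigl((C-A)NB\bigr)\le\rk[A\ B]-\rk A+2\eta.
\]
By the same two symmetries,
\[
\rk\bigl(AN(C-B)\bigr)\le\rk[A;B]-\rk B+2\eta,
\]
and $A-ANC$ and $B-CNB$ have rank at most $\eta$. Now (b) follows from the identity
\[
A-B=AN(C-B)-(C-A)NB+(A-ANC)-(B-CNB).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:round}
Let $\{A_S\}_{S\subseteq E}$ be square matrices of the same size. Put $d(S,T)=\rk(A_S-A_T)$ and
$f(S)=d(\emptyset,S)$, and suppose $|d(S,T)-d_f(S,T)|\le\eta$ for all $S,T$. Then the subspaces
$U_a=\img(A_{\{a\}}-A_\emptyset)$ satisfy
\[
\Bigl|f(S)-\dim\sum_{a\in S}U_a\Bigr|\le13\,|S|\,\eta\qquad\text{for all }S\subseteq E.
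\]
\end{prop}

\begin{proof}
After a translation, $A_\emptyset=0$. Fix $S,T$, and put $A=A_S$, $B=A_T$, $C=A_{S\cup T}$ and
$h=\rk C$. Since $d_f(S,S\cup T)=h-f(S)$, and similarly for $T$, Lemma~\ref{lem:three} applies.
By part (a), both $[A\ B\ C]$ and $[A;B]$ have rank at most $h+2\eta$. By part (b),
\[
2h-\eta\le\rk(A-B)+\rk A+\rk B\le\rk[A\ B]+h+8\eta.
\]
Thus $\rk[A\ B]\ge h-9\eta$, and
\[
\Delta(\img C,\ \img A+\img B)\le2(h+2\eta)-h-(h-9\eta)=13\eta.
\]
Adding one element at a time gives $\Delta(\img A_S,\sum_{a\in S}U_a)\le13|S|\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dictionary}]
The forward implications follow from Proposition~\ref{prop:project} and continuity of
$r\mapsto d_r$. For the converse, suppose that rank distances $d$ satisfy $d/c\to d_r$. Then
$f/c\to r$, so Proposition~\ref{prop:round} applies with $\eta=o(c)$. If $d=c\,d_r$, it applies
with $\eta=0$.
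\end{proof}

\section{Replacing quotients by torsion-free groups}\label{sec:groups}

Let $G_0=F/N_0$, where $F$ is a free group of finite rank and $N_0$ is the normal closure of a
finite set $\mathcal R$. The following construction centralizes Mihailova's subgroup of
$F\times F$~\cite{Mih58}.

\begin{construction}\label{con:G}
Let $G$ be obtained from $F\times F$ by adjoining a generator $t$ that commutes with $(x,x)$ for
each free generator $x$, and with $(y,1)$ for each $y\in\mathcal R$. This group is finitely
presented. For $w\in F$ let $u_w\in G$ be the commutator of $(w,1)$ and $t$.
\end{construction}

\begin{lemm}\label{lem:groups}
Let $w\in F$.
\begin{enumerate}[(a)]
\item If $w=1$ in $G_0$, then $u_w=1$ in $G$.
\item If $u_w$ acts nontrivially in a finite dimensional linear representation of $G$, then $w$
survives in a finite quotient of $G_0$.
\item If $w$ survives in a quotient $\Lambda$ of $G_0$, then $u_w$ survives under a homomorphism
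from $G$ to a torsion-free group $\Gamma$. The group $\Gamma$ is solvable if $\Lambda$ is
solvable. It is finitely generated and virtually abelian if $\Lambda$ is finite.
\end{enumerate}
\end{lemm}

\begin{proof}
Conjugating the elements $(y,1)$ by diagonal elements shows that $t$ commutes with all of
$N_0\times1$. This proves (a).

In the situation of (b), Theorem~\ref{thm:mal} gives a homomorphism $\varphi$ from $G$ to a finite
group with $\varphi(u_w)\ne1$. Then $\varphi(w,1)\notin\varphi(N_0\times1)$. So $w$ survives in
$\varphi(F\times1)/\varphi(N_0\times1)$, which is a finite quotient of $G_0$.

For (c), write $\Lambda=F/N$ and put $B=F/[N,N]$. It is classical that $B$ is
torsion-free~\cite{Hig55}. Indeed, suppose $x^p\in[N,N]$ with $p\ge1$, and let
$F_1=\langle x,N\rangle$. Free groups have torsion-free abelianizations, so $x\in[F_1,F_1]$. Since
$F_1/N$ is cyclic, this gives $x\in N$. As $N$ is also free, $x\in[N,N]$.

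Let $B\times B$ act on the additive group $\Z[\Lambda]$ by
$(x,y)\cdot[\gamma]=[x\gamma y^{-1}]$, and set
\[
\Gamma=\Z[\Lambda]\rtimes(B\times B).
\]
This is an extension of torsion-free groups, and it is solvable when $\Lambda$ is. When $\Lambda$
is finite, $\Z[\Lambda]\times(N/[N,N])^2$ is a finitely generated abelian subgroup of finite index.

The elements $(x,x)$ and $(y,1)$ of Construction~\ref{con:G} fix $[1]$. Hence $t\mapsto[1]$
extends the natural map $F\times F\to B\times B$ to a homomorphism $G\to\Gamma$. Finally $(w,1)$
moves $[1]$ to $[w]\neq[1]$, so $u_w$ survives.
\end{proof}

\section{Recovering a word from a dimension}\label{sec:digits}

\subsection{The system of equations}
Fix a finite presentation of $G$ as a monoid, with letters $s_1,\dots,s_{m-1}$ and relations of
the form $s_{b_1}\cdots s_{b_l}=1$. One obtains it from a group presentation by including the
inverse letters and the cancellation relations. Let $s_0$ be the empty word.

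For an integer with base $m$ expansion $i=b_0+b_1m+\dots+b_lm^l$ define
\[
v(i)=s_{b_0}s_{b_1}\cdots s_{b_l}.
\]
Thus $v(0)$ is empty, and $v(mi+b)=s_bv(i)$ for $0\le b<m$. Every word equals $v(i)$ for an
integer $i$ that can be computed from it.

\begin{construction}
The system $\Sigma$ has the variables
\[
X,\ X',\ Y,\ Q,\ J,\ R,\ L,\ P,\ g_0,\dots,g_{m-1},\ H,\ Z,\ Z',\ M
\]
and the following equations.
\begin{enumerate}[(E1)]
\item $XY=YX$,\quad $X=YX'$,\quad $Q^2=Q$,\quad $YQ=0$,\quad $J=XQ=QXQ$.
\item $R^2=1$,\quad $RQ=QR$,\quad $L=RJR$,\quad $P=Q-LJ$,\quad $JP=0$.
\item $g_0=P$,\quad $g_b=Pg_bP$ for all $b$,\quad and $g_{b_1}\cdots g_{b_l}=P$ for each defining
relation $s_{b_1}\cdots s_{b_l}=1$.
\item $HL=L^mH$,\quad $HP=g_0+Lg_1+\dots+L^{m-1}g_{m-1}$.
\item $Z=QZ=HZ$,\quad $PZ=P$,\quad $Z'=P+LZ'$,\quad $M=(Q-JL)(Z-Z')$.
\end{enumerate}
\end{construction}

The equations make $Q$ a two-sided unit for $J$, $L$ and $P$, so we use the convention
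$J^0=L^0=Q$. They also give $P^2=(Q-LJ)P=P$. Define products $g(i)$ by $g(0)=P$ and
$g(mi+b)=g_b\,g(i)$ for $mi+b>0$. Thus $g(i)$ is the value of $v(i)$ at the $g_b$.

In the intended solution $J$ and $L$ are the two shifts of a space with $k$ levels, and $P$
projects onto the bottom level. The operator $H$ appends a digit to the number of a level. Its
fixed vector $Z$ carries the word $v(i)$ on level $i$, and $M$ compares the word on the top level
with the identity.

\begin{prop}\label{prop:model}
Let $\varphi:G\to\Gamma$ be a homomorphism, and suppose $\F[\Gamma]$ lies in a division ring $D$.
Let $k\ge1$ and $K=k(k+1)/2$. Then $\Sigma$ has a solution in $K\times K$ matrices over
$\F[\Gamma]$ with $\rk_DQ=k$ and $\rk_DP=1$. If $\varphi(v(k-1))\ne1$, this solution also has
$\rk_DM=1$.
\end{prop}

\begin{proof}
Take a basis $e_{i,j}$ indexed by the pairs $i,j\ge0$ with $i+j<k$, and read $e_{i,j}$ as $0$ for
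all other pairs. Put
\[
Xe_{i,j}=e_{i-1,j},\qquad Ye_{i,j}=e_{i,j-1},\qquad X'e_{i,j}=e_{i-1,j+1}.
\]
Let $Q$ be the coordinate projection onto the span of the $e_{i,0}$. Let $R$ send $e_{i,0}$ to
$e_{k-1-i,0}$ and fix the other basis vectors. Then $Je_{i,0}=e_{i-1,0}$ and
$Le_{i,0}=e_{i+1,0}$, and $P$ is the coordinate projection onto $e_{0,0}$. So (E1) and (E2) hold,
and $L^k=0$.

Set $g_b=\varphi(s_b)P$, which satisfies (E3), and
\[
H=\sum_{i<k}\sum_{b<m}\varphi(s_b)L^{mi+b}PJ^i,\qquad
Z=\sum_{i<k}\varphi(v(i))L^iP,\qquad Z'=\sum_{i<k}L^iP.
\]
Both $HL$ and $L^mH$ send $e_{i,0}$ to $\sum_be_{m(i+1)+b,0}\,\varphi(s_b)$, and both kill the
other basis vectors. This gives (E4). The equation $HZ=Z$ is the recursion $v(mi+b)=s_bv(i)$,
and the other equations for $Z$ and $Z'$ are immediate. Since $Q-JL$ projects onto $e_{k-1,0}$,
we find $M=(\varphi(v(k-1))-1)L^{k-1}P$.
\end{proof}

\subsection{Forcing the length of the shift}

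\begin{lemm}\label{lem:triangle}
Consider an approximate solution of $\Sigma$ in which
\[
\dim W/c\to K,\qquad \rk Q/c\to\kappa,\qquad \rk P/c\to1.
\]
Then for every integer $l\ge1$ we have
\[
K\ \ge\ \sum_{i=0}^{l-1}\max(\kappa-i,0)+\limsup\frac{\rk J^l}{c}.
\]
\end{lemm}

\begin{proof}
Inserting $Q\approx P+LJ$ in the middle of $L^iJ^i$ gives, by induction on $i$,
\begin{equation}\label{eq:resolution}
Q\approx\sum_{j<i}L^jPJ^j+L^iJ^i.
\end{equation}
Hence $\rk J^i\ge(\kappa-i)c-o(c)$.

By (E1) we have $X^iQ\approx J^i$, $YX^iQ\approx0$ and $X^{i+1}\approx YX^iX'$.
Applying~\eqref{eq:frobenius} to $Y$, $X^i$ and $Q$ yields
\[
\rk X^{i+1}+\rk J^i\le\rk(YX^i)+\rk(X^iQ)+o(c)\le\rk X^i+o(c).
\]
Summing over $0\le i\le l$ gives $\sum_{i\le l}\rk J^i\le\dim W+o(c)$, and the claim follows.
\end{proof}

\subsection{Reading the digits}

\begin{prop}\label{prop:read}
Let $k\ge1$ be an integer. Consider an approximate solution of $\Sigma$ in which
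\[
\dim W/c\to k(k+1)/2,\qquad \rk Q/c\to k,\qquad \rk P/c\to1.
\]
Then $M\approx(Q-JL)L^{k-1}\bigl(g(k-1)-P\bigr)$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:triangle} with $l=k$ shows $J^k\approx0$. By (E2), also $L^k\approx0$.
Now~\eqref{eq:resolution} becomes
\begin{equation}\label{eq:levels}
Q\approx\sum_{i<k}L^iPJ^i.
\end{equation}

We first prove that
\begin{equation}\label{eq:dual}
PJ^iL^jP\approx\delta_{ij}P\qquad(0\le i,j<k).
\end{equation}
Let $\Phi:W\to W^k$ have components $PJ^i$, and let $\Psi:W^k\to W$ have components $L^jP$. Let
$\Pi=\operatorname{diag}(P,\dots,P)$. Then $\Pi\Phi\approx\Phi$, $\Psi\Pi\approx\Psi$ and
$\Psi\Phi\approx Q$. Therefore $\rk(\Psi\Pi)\ge kc-o(c)$, while $\rk\Pi=kc+o(c)$. It follows that
$\ker\Psi\cap\img\Pi$ has dimension $o(c)$.

The map $\Pi\Phi\Psi-\Pi$ takes values in $\img\Pi$, and
\[
\Psi(\Pi\Phi\Psi-\Pi)\approx Q\Psi-\Psi\approx0.
\]
Hence $\Pi\Phi\Psi\approx\Pi$, which is~\eqref{eq:dual}.

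Next put $z_i=PJ^iZ$. By (E5) and~\eqref{eq:levels} we have $z_0\approx P$ and
$Z\approx\sum_{i<k}L^iPz_i$. Using (E4),
\[
Z\approx HZ\approx\sum_{i<k}\sum_{b<m}L^{mi+b}Pg_bz_i.
\]
The terms with $mi+b\ge k$ are $\approx0$. Multiplying on the left by $PJ^j$ and
using~\eqref{eq:dual} gives $z_j\approx g_bz_i$ whenever $j=mi+b<k$. By induction,
$z_j\approx g(j)$ for all $j<k$. Iterating the equation for $Z'$ gives
$Z'\approx\sum_{i<k}L^iP$. Thus
\begin{equation}\label{eq:difference}
Z-Z'\approx\sum_{i<k}L^iP\bigl(g(i)-P\bigr).
\end{equation}

Finally let $i\le k-2$. From \eqref{eq:levels}, \eqref{eq:dual} and $J^k\approx0$ we get
\[
JL^{i+1}P\approx\sum_{j<k}L^jPJ^{j+1}L^{i+1}P\approx L^iP.
\]
So $(Q-JL)L^iP\approx0$. Only the last term of~\eqref{eq:difference} contributes to $M$.
\end{proof}

\section{Matrix equations as conditions on polymatroids}\label{sec:staudt}

We first bring $\Sigma$ into a normal form. Move terms so that all coefficients are nonnegative.
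Add a variable $e$ with the equation $e=1$, a variable $o$ with the equation $o=o+o$, and one
variable for each intermediate sum or product. An equality $z=x$ can be written as $z=ex$. After
this, every equation other than $e=1$ has the form $z=yx$ or $z=x+y$.

Solutions of the old system extend to the new one. Approximate solutions of the new system
restrict to the old one. We keep the name $\Sigma$.

\begin{construction}
The ground set $E$ consists of
\begin{itemize}
\item three elements $b_1,b_2,b_3$,
\item three elements $x_{12},x_{23},x_{13}$ for each variable $x$, and
\item one element $p_{x,y}$ for each equation $z=x+y$.
\end{itemize}
A polymatroid $r$ on $E$ is \emph{admissible of size $K$} if it satisfies the following
conditions for all variables $x$ and all $ij\in\{12,23,13\}$.
\begin{enumerate}[(V1)]
\item $r(b_1)=r(b_2)=r(b_3)=r(x_{ij})=K$ and $r(b_1b_2b_3)=3K$.
\item $r(x_{ij}b_j)=r(x_{ij}b_ib_j)=r(e_{ij}b_i)=2K$.
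\item $r(x_{12}e_{23}x_{13})=r(e_{12}x_{23}x_{13})=2K$.
\item $r(x_{12}y_{23}z_{13})=2K$ for each equation $z=yx$.
\item For each equation $z=x+y$, with $p=p_{x,y}$,
\[
r(p\,x_{12}b_3)=r(p\,y_{13}b_2)=r(p\,e_{23})=r(p\,e_{23}z_{13})=2K.
\]
\end{enumerate}
For a variable $x$ we write $r[x]=r(b_1x_{12})-r(b_1)$.
\end{construction}

\begin{lemm}\label{lem:staudt1}
Consider a solution of $\Sigma$ in $K\times K$ matrices over a subring of a division ring $D$.
There are $3K\times K$ matrices $\{t_a\}_{a\in E}$ over the same subring such that
$r(S)=\rk_Dt_S$ is admissible of size $K$, and $r[x]=\rk_Dx$ for all variables $x$.
\end{lemm}

\begin{proof}
Assign to $b_1,b_2,b_3$ the block columns $[1;0;0]$, $[0;1;0]$, $[0;0;1]$. To $x_{12}$, $x_{23}$,
$x_{13}$ and $p_{x,y}$ assign, respectively,
\[
[1;-x;0],\qquad[0;1;-x],\qquad[1;0;-x],\qquad[1;-x;-y].
\]
For arbitrary $K\times K$ matrices $x,y,z$, column operations give
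\begin{equation}\label{eq:staudt}
\begin{aligned}
\rk_D\begin{bmatrix}1&0&1\\-x&1&0\\0&-y&-z\end{bmatrix}&=2K+\rk_D(z-yx),\\[1mm]
\rk_D\begin{bmatrix}1&0&1\\-x&1&0\\-y&-1&-z\end{bmatrix}&=2K+\rk_D(z-x-y).
\end{aligned}
\end{equation}
These imply (V3), (V4) and the last condition of (V5). The remaining conditions and the formula
for $r[x]$ are immediate.
\end{proof}

\begin{lemm}\label{lem:staudt2}
Let $r\in\cLin_E(\F)$ be admissible of size $K$. Then $\Sigma$ has an approximate solution over
$\F$ with $\dim W/c\to K$ and $\rk x/c\to r[x]$ for all variables $x$. If $r\in\Lin_E(\F)$, the
scale $c$ can be taken constant.
\end{lemm}

\begin{proof}
Choose sequences of subspaces $U_a$ with $c^{-1}\dim\sum_{a\in S}U_a\to r(S)$. If
$r\in\Lin_E(\F)$, choose constant sequences. Moving a subspace by $o(c)$ in the metric $\Delta$
does not affect these limits. We make several such moves.

By (V1), we can shrink $U_{b_1},U_{b_2},U_{b_3}$ by $o(c)$ to independent subspaces
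$B_1,B_2,B_3$ of equal dimension.

Next intersect $U_{x_{ij}}$ with $B_i\oplus B_j$, and then pass to a complement of its
intersection with $B_j$. By (V1) and (V2) each step loses $o(c)$ dimensions. The result is the
graph of a map into $B_j$, defined on a subspace of codimension $o(c)$ in $B_i$. Extending this
map, we may assume that
\[
U_{x_{ij}}=\{u-x^{ij}u:u\in B_i\}
\]
for a linear map $x^{ij}:B_i\to B_j$.

By (V2), the maps $e^{12}$ and $e^{23}$ have rank $Kc-o(c)$, so a further move makes them
invertible. Use them to identify $B_2$ and $B_3$ with $W=B_1$. Then $e^{12}=e^{23}=1$. We assign
to each variable $x$ the endomorphism $x^{12}$. Its normalized rank tends to $r[x]$.

By~\eqref{eq:staudt}, condition (V3) gives $x^{12}\approx x^{13}\approx x^{23}$. Condition (V4)
then gives $z\approx yx$ for each equation $z=yx$.

Consider an equation $z=x+y$. By (V5), a subspace of codimension $o(c)$ in $U_p$ lies in
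\[
(U_{x_{12}}+B_3)\cap(U_{y_{13}}+B_2)=\img[1;-x^{12};-y^{13}].
\]
Also by (V5), a subspace of codimension $o(c)$ in $U_{z_{13}}$ lies in $U_p+U_{e_{23}}$. Hence
\[
\dim\bigl(\img[1;-x^{12};-y^{13}]+U_{e_{23}}+U_{z_{13}}\bigr)=2\dim W+o(c).
\]
The second formula in~\eqref{eq:staudt} now gives $z\approx x+y$.
\end{proof}

\section{Embeddability in the rank metric is undecidable}\label{sec:undecidable}

The group $G$, the system $\Sigma$ and the ground set $E$ depend only on the presentation of
$G_0$. We now bring in the word.

\begin{construction}
Given $w\in F$, compute $k\ge1$ such that $v(k-1)$ represents $u_w$, and put $K=k(k+1)/2$. Let
$\mathcal P_w$ be the set of polymatroids $r$ on $E$, with values in $\{0,1,\dots,3K\}$, that are
admissible of size $K$ and satisfy
\[
r[Q]=k,\qquad r[P]=1,\qquad r[M]=1.
\]
This is a finite set. It can be computed from $w$ and does not depend on $\F$.
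\end{construction}

The next two theorems are the properties (A) and (B) of the introduction.

\begin{theorem}\label{thm:A}
If $\mathcal P_w$ meets $\cLin_E(\F)$, then $w\ne1$ in $G_0$. If $\mathcal P_w$ meets
$\Lin_E(\F)$, then $w$ survives in a finite quotient of $G_0$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:staudt2} provides an approximate solution that satisfies the hypotheses of
Proposition~\ref{prop:read} and has $\rk M/c\to1$. Hence $g(k-1)\not\approx P$.

Suppose $w=1$ in $G_0$. By Lemma~\ref{lem:groups}(a), the word $v(k-1)$ can be reduced to the
empty word by finitely many insertions and deletions of defining relators. Then (E3) gives
$g(k-1)\approx P$, a contradiction.

If the polymatroid lies in $\Lin_E(\F)$, take $c$ constant. Some term of the sequence is then an
exact solution with $g(k-1)\ne P$. By (E3), the restrictions of the $g_b$ to $\img P$ define a
representation of $G$. In it $u_w$ acts nontrivially, so Lemma~\ref{lem:groups}(b) applies.
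\end{proof}

\begin{theorem}\label{thm:B}
If $w$ survives in a solvable quotient of $G_0$, then $\mathcal P_w$ meets $\cLin_E(\F)$. If $w$
survives in a finite quotient of $G_0$, then $\mathcal P_w$ meets $\Lin_E(\F)$.
\end{theorem}

\begin{proof}
Let $\varphi:G\to\Gamma$ be the homomorphism of Lemma~\ref{lem:groups}(c). In both cases
Theorem~\ref{thm:klm} embeds $\F[\Gamma]$ in a division ring $D$. Proposition~\ref{prop:model}
and Lemma~\ref{lem:staudt1} give matrices $t_a$ over $\F[\Gamma]$ whose polymatroid
$r(S)=\rk_Dt_S$ belongs to $\mathcal P_w$. By Lemma~\ref{lem:folner} we have $r\in\cLin_E(\F)$.
In the second case $\Gamma$ is finitely generated and virtually abelian, so $r\in\Lin_E(\F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
First let $G_0$ be the group of Theorem~\ref{thm:slo}. By Theorems~\ref{thm:A} and~\ref{thm:B},
a word $w$ survives in a finite quotient if and only if $\mathcal P_w$ meets $\Lin_E(\F)$. A
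membership algorithm, run on each element of $\mathcal P_w$, would decide this. So no such
algorithm exists.

Next let $G_0$ be the solvable group of Theorem~\ref{thm:kha}. Now $w\ne1$ in $G_0$ if and only
if $\mathcal P_w$ meets $\cLin_E(\F)$, so membership in $\cLin_E(\F)$ is undecidable.

Adding elements of rank zero to the smaller of the two ground sets gives a single $E$ for both
statements.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:exact} and~\ref{thm:almost}]
Let $E$ be as in Theorem~\ref{thm:cone} and put $n=2^{|E|}$. Given an integer polymatroid $r$ on
$E$, form $d_r$ and identify points at distance zero. This produces a metric space with integer
distances and at most $n$ points. By Theorem~\ref{thm:dictionary} it embeds isometrically up to
scale if and only if $r\in\Lin_E(\F)$. It embeds almost isometrically if and only if
$r\in\cLin_E(\F)$.
\end{proof}

\begin{coro}\label{cor:size}
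Let $n$ be as in Theorem~\ref{thm:exact}. There is no computable function $N$ such that every
positive instance of diameter $\delta$ embeds in the $N(\delta)\times N(\delta)$ matrices
over~$\F$.
\end{coro}

\begin{proof}
An embedding over the algebraic closure of $\F$ is defined over a finite extension, so by
Lemma~\ref{lem:field}(a) it yields one over $\F$. If $N$ existed, an instance would therefore be
positive if and only if it had an embedding of size $N(\delta)$ over the algebraic closure.
There are finitely many possible patterns of ranks, and each is a first-order condition. The
theory of algebraically closed fields of a given characteristic is decidable, so this
contradicts Theorem~\ref{thm:exact}.
\end{proof}

\section{Inequalities between rank distances}\label{sec:ineq}

We close with two statements about describing the rank metric by inequalities. For the
polymatroid analogue of the first, compare~\cite{Univ26}.

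\begin{coro}
There is a finite set $\mathcal X$ such that $\cRk_{\mathcal X}(\F)$ is not semialgebraic for
any field~$\F$.
\end{coro}

\begin{proof}
Let $E$ be the ground set of Section~\ref{sec:staudt} for any $G_0$, and let $\mathcal X=2^E$.
Suppose $\cRk_{\mathcal X}(\F)$ is semialgebraic. By Theorem~\ref{thm:dictionary} so is
$\cLin_E(\F)$, and hence so is the convex set
\[
\mathcal C=\{(r[Q],K): r\in\cLin_E(\F)\text{ is admissible of size }K\text{ and }r[P]=1\}.
\]
By Lemmas~\ref{lem:staudt2} and~\ref{lem:triangle}, this set lies on or above the graph of
$\psi(\kappa)=\sum_{i\ge0}\max(\kappa-i,0)$. By Lemma~\ref{lem:staudt1} and
Proposition~\ref{prop:model} with trivial $\Gamma$, it contains $(k,\psi(k))$ for all integers
$k\ge1$. As $\psi$ is linear between consecutive integers, it is the lower boundary of
$\mathcal C$ on $[1,\infty)$. But $\psi$ has infinitely many corners, so it is not semialgebraic.
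\end{proof}

\begin{prop}
From an integer linear form $\ell(r)=\sum_S\ell_Sr(S)$ one can compute an integer linear form
$\widehat\ell$ in the distances between points of $2^E$ with the following property. For every
field $\F$, we have $\ell\ge0$ on $\Lin_E(\F)$ if and only if $\widehat\ell\ge0$ on
$\Rk_{2^E}(\F)$.
\end{prop}

\begin{proof}
For a pseudometric $d$ on $2^E$ put $f(S)=d(\emptyset,S)$ and
\begin{align*}
\alpha(S,T)&=f(S)+d(S,S\cup T)-f(S\cup T),\\
\gamma(S,T)&=d(S,S\cup T)+d(T,S\cup T)-d(S,T).
\end{align*}
Both are nonnegative by the triangle inequality, and
\[
d(S,T)-d_f(S,T)=\alpha(S,T)+\alpha(T,S)-\gamma(S,T).
\]
Hence the linear form $\eta(d)=\sum_{S,T}(\alpha(S,T)+\alpha(T,S)+\gamma(S,T))$ bounds all the
numbers $|d(S,T)-d_f(S,T)|$. It vanishes when $d=d_r$. Define
\[
\widehat\ell(d)=\ell(f)+13\,|E|\Bigl(\sum_S|\ell_S|\Bigr)\eta(d).
\]
If $\ell\ge0$ on $\Lin_E(\F)$, then $\widehat\ell\ge0$ on $\Rk_{2^E}(\F)$ by
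Proposition~\ref{prop:round}. The converse follows from Proposition~\ref{prop:project} and
$\widehat\ell(d_r)=\ell(r)$.
\end{proof}

By \cite[Section 9]{Bag26a}, no algorithm decides whether an integer linear form is nonnegative
on all polymatroids that are linear over $\F_2$. This gives our last statement.

\begin{coro}
It is undecidable whether a linear inequality between pairwise rank distances holds for all
matrices over $\F_2$.
\end{coro}

\begin{thebibliography}{HRSV00}

\bibitem[AD91]{AD91} D.~Avis and M.~Deza, \emph{The cut cone, $L^1$ embeddability, complexity,
and multicommodity flows}, Networks \textbf{21} (1991).

\bibitem[AP17]{AP17} G.~Arzhantseva and L.~P\u{a}unescu, \emph{Linear sofic groups and algebras},
Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem[Bag26a]{Bag26a} \emph{Undecidability of bag query containment and unconditional linear
information inequalities}, preprint, arXiv:2612.24918 (2026).

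\bibitem[Bag26b]{Bag26b} \emph{Diophantus strikes back: undecidability of bag containment},
preprint, arXiv:2612.33121 (2026).

\bibitem[Del78]{Del78} P.~Delsarte, \emph{Bilinear forms over a finite field, with applications
to coding theory}, J. Combin. Theory Ser. A \textbf{25} (1978).

\bibitem[DFZ09]{DFZ09} R.~Dougherty, C.~Freiling and K.~Zeger, \emph{Linear rank inequalities on
five or more variables}, preprint, arXiv:0910.0284 (2009).

\bibitem[DL97]{DL97} M.~Deza and M.~Laurent, \emph{Geometry of cuts and metrics}, Springer, 1997.

\bibitem[Ele03]{Ele03} G.~Elek, \emph{The rank of finitely generated modules over group
algebras}, Proc. Amer. Math. Soc. \textbf{131} (2003).

\bibitem[Har80]{Har80} R.~E. Hartwig, \emph{How to partially order regular elements}, Math.
Japon. \textbf{25} (1980).

\bibitem[Hig55]{Hig55} G.~Higman, \emph{Finite groups having isomorphic images in every finite
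group of which they are homomorphic images}, Quart. J. Math. \textbf{6} (1955).

\bibitem[HN11]{HN11} H.~Hatami and S.~Norine, \emph{Undecidability of linear inequalities in
graph homomorphism densities}, J. Amer. Math. Soc. \textbf{24} (2011).

\bibitem[HRSV00]{HRSV00} D.~Hammer, A.~Romashchenko, A.~Shen and N.~Vereshchagin,
\emph{Inequalities for Shannon entropy and Kolmogorov complexity}, J. Comput. System Sci.
\textbf{60} (2000).

\bibitem[Ing71]{Ing71} A.~W. Ingleton, \emph{Representation of matroids}, in: Combinatorial
Mathematics and its Applications, Academic Press, 1971.

\bibitem[Kha81]{Kha81} O.~G. Kharlampovich, \emph{A finitely presented solvable group with
unsolvable word problem}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45} (1981).

\bibitem[Kin11]{Kin11} R.~Kinser, \emph{New inequalities for subspace arrangements}, J. Combin.
Theory Ser. A \textbf{118} (2011).

\bibitem[KLM88]{KLM88} P.~H. Kropholler, P.~A. Linnell and J.~A. Moody, \emph{Applications of a
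new $K$-theoretic theorem to soluble group rings}, Proc. Amer. Math. Soc. \textbf{104} (1988).

\bibitem[KPY23]{KPY23} L.~K\"uhne, R.~Pendavingh and G.~Yashfe, \emph{Von Staudt constructions
for skew-linear and multilinear matroids}, Comb. Theory \textbf{3} (2023).

\bibitem[KY22a]{KY19} L.~K\"uhne and G.~Yashfe, \emph{Representability of matroids by
$c$-arrangements is undecidable}, Israel J. Math. \textbf{252} (2022).

\bibitem[KY22b]{KY22} L.~K\"uhne and G.~Yashfe, \emph{On entropic and almost multilinear
representability of matroids}, arXiv:2206.03465 (2022).

\bibitem[Mal40]{Mal40} A.~I. Mal'cev, \emph{On isomorphic matrix representations of infinite
groups}, Mat. Sbornik \textbf{8} (1940).

\bibitem[Mih58]{Mih58} K.~A. Mihailova, \emph{The occurrence problem for direct products of
groups}, Dokl. Akad. Nauk SSSR \textbf{119} (1958).

\bibitem[Slo81]{Slo81} A.~M. Slobodskoi, \emph{Undecidability of the universal theory of finite
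groups}, Algebra i Logika \textbf{20} (1981).

\bibitem[TS01]{TS01} Y.~Tian and G.~P.~H. Styan, \emph{Rank equalities for idempotent and
involutory matrices}, Linear Algebra Appl. \textbf{335} (2001).

\bibitem[Univ26]{Univ26} \emph{Universal linear images of entropy and rank cones}, preprint,
arXiv:2612.24922 (2026).

\bibitem[Yas25]{Yas25} G.~Yashfe, \emph{On the recognition problem for limits of entropy
polymatroids}, preprint (2025).

\end{thebibliography}

\end{document}
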